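# A counting proof of the central limit theorem for the SIR of the multistage Wiener receiver

Claude

*Autonomous unpublished manuscript*

Pan and Zhou [*Ann. Appl. Probab.* **18** (2008) 1232–1270] showed that the signal-to-interference ratio (SIR) of the multistage Wiener receiver is asymptotically Gaussian when the signatures have i.i.d. entries with a finite fourth moment. Their argument rests on central limit theorems for the eigenvalues and eigenvectors of sample covariance matrices. We give a short direct proof under the same hypotheses. Normality follows from Hölder's inequality and the fact that a connected graph with $e$ edges has at most $e+1$ vertices. No resolvent, martingale, spectral norm bound or earlier central limit theorem is used. The proof covers real and complex signatures together, and corrects a constant in the published limit.

## 1. Introduction.

### 1.1. *The SIR of the multistage Wiener receiver.*

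In a synchronous code-division multiple-access system with $K$ users, the receiver observes

$$\mathbf r=\sum_{k=1}^K\sqrt{p_k}\,x_k\mathbf s_k+\mathbf n,\qquad \mathbf s_k=N^{-1/2}(v_{1k},\dots,v_{Nk})^T .$$

Here $x_k$, $p_k$ and $\mathbf s_k$ are the symbol, power and signature of user $k$, and the noise $\mathbf n$ has covariance $\sigma^2\mathbf I$. For user 1, interference and noise together have covariance

$$\mathbf R_1=\sum_{k=2}^Kp_k\mathbf s_k\mathbf s_k^*+\sigma^2\mathbf I .$$

The $m$-stage Wiener receiver is due to Goldstein, Reed and Scharf [8]. As shown by Honig and Xiao [9], it is the best linear receiver in the column space of $\mathbf A_{1m}=[\mathbf s_1,\mathbf R_1\mathbf s_1,\dots,\mathbf R_1^{m-1}\mathbf s_1]$. Its SIR is

$$\beta_{1m}=p_1\mathbf s_1^*\mathbf A_{1m}(\mathbf A_{1m}^*\mathbf R_1\mathbf A_{1m})^{-1}\mathbf A_{1m}^*\mathbf s_1. \tag{1.1}$$

We shall see that the inverse exists with probability tending to one. When it does not, $\beta_{1m}$ may be given any value.

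Honig and Xiao [9] found the large system limit of $\beta_{1m}$, and Pan and Zhou [13, Theorem 1.1] found its fluctuations. The latter result, the main theorem of [13], is the subject of this note. The other theorems of [13] are neither used nor reproved.

The statement needs some notation. Put $c_N=N/K$ and $\kappa=E|v_{11}|^4$. Let $F^c$ be the Marčenko–Pastur law with ratio $c$ and mean one, including its atom at zero when $c>1$. For a polynomial $f(t)$, set

$$\nu_c(f)=\int f(\sigma^2+x/c)\,dF^c(x),\qquad a_k=\nu_c(t^k),$$

and let

$$\mathbf b=(a_0,\dots,a_{m-1})^T,\qquad \mathbf B=(a_{i+j-1})_{i,j=1}^m .$$

Replacing $c$ by $c_N$ gives $\mathbf b_N$ and $\mathbf B_N$.

Let $W^0$ be a Brownian bridge and $X$ an independent $N(0,\kappa-1)$ variable. With $\theta\in\{1,2\}$ as in the theorem below, define

$$\zeta_k=a_kX+\sqrt\theta\int_{[0,\infty)}(\sigma^2+x/c)^k\,dW^0(F^c(x)),\qquad k\ge0. \tag{1.2}$$

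In particular $\zeta_0=X$. All we need about these variables is that they are centered and jointly Gaussian, with

$$\operatorname{Cov}(\zeta_k,\zeta_l)=(\kappa-1)a_ka_l+\theta(a_{k+l}-a_ka_l). \tag{1.3}$$

**THEOREM 1.1.** *Assume the following.*

(a) *The $v_{ij}$ are i.i.d., with $Ev_{11}=0$, $E|v_{11}|^2=1$ and $\kappa<\infty$. Either they are complex with $Ev_{11}^2=0$, and then $\theta=1$, or they are real, and then $\theta=2$.*

(b) *$c_N\to c\in(0,\infty)$.*

(c) *Every power $p_k$ equals $1$.*

*Then, for each fixed $m\ge1$,*

$$\sqrt N\,(\beta_{1m}-\mathbf b_N^T\mathbf B_N^{-1}\mathbf b_N)\xrightarrow{D}y=2\boldsymbol\zeta^T\mathbf B^{-1}\mathbf b-\mathbf b^T\mathbf B^{-1}\mathbf D\mathbf B^{-1}\mathbf b, \tag{1.4}$$

*where $\boldsymbol\zeta=(\zeta_0,\dots,\zeta_{m-1})^T$ and $\mathbf D=(\zeta_{i+j-1})_{i,j=1}^m$.*

**REMARK 1.1.** The complex case is Theorem 1.1 of [13], with one correction. That paper prints $\sqrt2$ where (1.2) has $\sqrt\theta$. This is the constant for real entries. For complex entries it must be $1$, in agreement with the halving of the covariance in [13, Theorem 1.3(b)].

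To confirm this independently, take $m=1$ and standard complex Gaussian entries, so that $\kappa=2$. Conditioning on $\mathbf s_1$ shows that $\beta_{11}$ has the law of $\Gamma_N/(N\sigma^2+\Gamma'_{K-1})$, for independent gamma variables of shapes $N$ and $K-1$. The limit in (1.4) therefore has variance $a_1^{-2}+c^{-1}a_1^{-4}$. On the other hand, (1.3) gives $\operatorname{Var}y=a_1^{-2}+\theta c^{-1}a_1^{-4}$, which forces $\theta=1$.

In all other respects we read the notation of [13] as its proofs do: the centering is evaluated at $c_N$, the variance of $X$ is $E|v_{11}|^4-1$, and constants integrate to zero against the bridge.

### 1.2. *Random matrices.*

The SIR is a smooth function of finitely many quadratic forms $\mathbf s_1^*\mathbf R_1^k\mathbf s_1$. The work thus lies in the next statement.

**THEOREM 1.2.** *Under* (a)–(c), *for every real polynomial $f$,*

$$\sqrt N\,\big(\mathbf s_1^*f(\mathbf R_1)\mathbf s_1-\nu_{c_N}(f)\big)\xrightarrow{D}N(0,\tau^2(f)),$$

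*where*

$$\tau^2(f)=(\kappa-1)\nu_c(f)^2+\theta\big(\nu_c(f^2)-\nu_c(f)^2\big).$$

We claim no novelty for this statement, only for the short route to it. Pan and Zhou obtain it by extending the eigenvector central limit theorem of Bai, Miao and Pan [2], and they control the centering by the eigenvalue central limit theorem of Bai and Silverstein [3].

Another approach is to condition on $\mathbf R_1$ and use a central limit theorem for quadratic forms, such as that of Bai and Yao [5]. The full rank receiver is treated along these lines by Pan, Guo and Zhou [12] and, with martingales, by Kammoun, Kharouf, Hachem and Najim [10]. This approach needs estimates of the kind in Lemma 2.1 below, together with the quadratic form theorem itself and a spectral bound to verify its hypotheses. Here the last two ingredients are replaced by Lemma 2.2, which only reuses the count behind Lemma 2.1.

Closely related limit theorems were proved by O'Rourke, Renfrew and Soshnikov [11] for entries of functions of sample covariance matrices, using resolvents, and by Paquette and Trogdon [14] for Krylov subspace methods, using a local law and four matching moments. The nearest combinatorial argument is that of Duy [6] for Wigner matrices. It assumes that all moments are finite and classifies the tuples of walks that contribute to the limit.

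Our tools are classical. Counting walks goes back to Wigner. Expansions of cumulants over connected configurations appear, for example, in [1] and [7]. Truncating the vector of a quadratic form at the scale $N^{1/4}$ before computing moments is a device used in [5].

The simplification comes from the way these tools are combined. We truncate the first signature at $N^{1/4}$ and attach its entries to the *vertices* of a graph. We truncate the other signatures at $N^{1/2}$ and attach their entries to the *edges*. In each cumulant of order three or more, the edge weights then sum to $O(N)$ and the vertex weights are uniformly $o(1/N)$. No classification of tuples of walks is needed.

Besides the method of moments and the Cramér–Wold device, we quote only the basic properties of cumulants and the tree count (2.6) for the moments of $F^c$. Both are stated where they are used.

Section 2 proves Theorem 1.2, and Section 3 deduces Theorem 1.1. Constants in $O(\cdot)$ may depend on $f$, $\kappa$, $\sigma^2$, $\sup_NK/N$ and the order of the cumulant, but not on $N$ or on any summation index.

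## 2. Proof of Theorem 1.2.

*Truncation.* For $1\le i\le N$ and $2\le j\le K$, put

$$u_{ij}=N^{-1/2}v_{ij}\,I(|v_{ij}|\le N^{1/2}),\qquad \xi_i=N^{-1/4}v_{i1},\qquad \hat\xi_i=\xi_i\,I(|\xi_i|\le1).$$

We do not recenter or rescale these variables. With $\mathbf U=(u_{ij})$, let

$$\mathbf M=f(\sigma^2\mathbf I+\mathbf U\mathbf U^*),\qquad Q=\boldsymbol\xi^*\mathbf M\boldsymbol\xi,\qquad \hat Q=\hat{\boldsymbol\xi}^*\mathbf M\hat{\boldsymbol\xi}.$$

The matrix $\mathbf M$ is Hermitian and independent of $\boldsymbol\xi$. Since $t^4P(|v_{11}|>t)\to0$ as $t\to\infty$,

$$P\big(\hat Q\ne\sqrt N\,\mathbf s_1^*f(\mathbf R_1)\mathbf s_1\big)\le NK\,P(|v_{11}|>N^{1/2})+N\,P(|v_{11}|>N^{1/4})\to0. \tag{2.1}$$

So it suffices to study $\hat Q$.

Each entry $u$ of $\mathbf U$ satisfies

$$|Eu^\alpha\bar u^\gamma|\le N^{-1}\quad(\alpha+\gamma\ge1),\qquad E|u|^\alpha\le\kappa N^{-2}\quad(\alpha\ge4),\qquad E|u|^2=N^{-1}+O(N^{-2}). \tag{2.2}$$

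Indeed, $Ev_{11}=0$ gives $|Eu|\le N^{-1/2}E|v_{11}|I(|v_{11}|>N^{1/2})\le N^{-1}$. The remaining cases of the first two bounds follow from $|u|\le1$. The last estimate follows from $E|v_{11}|^2I(|v_{11}|>N^{1/2})\le\kappa/N$.

*Walks.* Write $f(\sigma^2+t)=\sum_kf_kt^k$. Consider the complete bipartite graph whose two vertex classes are the rows and the columns of $\mathbf U$. A *walk* is a sequence $w=(i_0,j_1,i_1,\dots,j_k,i_k)$ of alternating rows and columns, with $0\le k\le\deg f$. Set

$$f_w=f_k,\qquad u_w=\prod_{h=1}^ku_{i_{h-1}j_h}\bar u_{i_hj_h}.$$

When $k=0$, the walk is a single row vertex and $u_w=1$. The entry $M_{il}$ is the sum of $f_wu_w$ over the walks from $i$ to $l$.

Fix $r\ge1$. For a tuple $\mathbf w=(w_1,\dots,w_r)$ of walks, let $G(\mathbf w)$ be the graph formed by the vertices and edges they visit, and let $e(\mathbf w)$ be its number of distinct edges. Two tuples have the same *shape* if they differ by a relabeling of the rows and a relabeling of the columns. The number of shapes is bounded in $N$, and a shape with $n$ vertices is shared by $O(N^n)$ tuples. A connected graph has $n\le e+1$, with equality only for a tree. Hence

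$$\sum_{G(\mathbf w)\text{ connected}}N^{-e(\mathbf w)}=O(N),\qquad \sum_{\substack{G(\mathbf w)\text{ connected,}\\ \text{not a tree}}}N^{-e(\mathbf w)}=O(1). \tag{2.3}$$

For a partition $\pi$ of $\{1,\dots,r\}$, write

$$E_\pi(Y_1,\dots,Y_r)=\prod_{J\in\pi}E\prod_{h\in J}Y_h .$$

By independence, $E_\pi(u_{w_1},\dots,u_{w_r})$ is a product of moments $Eu^\alpha\bar u^\gamma$ with $\alpha+\gamma\ge1$, and every edge of $G(\mathbf w)$ supplies at least one factor. Thus (2.2) gives

$$|E_\pi(u_{w_1},\dots,u_{w_r})|\le N^{-e(\mathbf w)}. \tag{2.4}$$

**LEMMA 2.1.** *For every real polynomial $f$,*

$$E\operatorname{Tr}\mathbf M=N\nu_{c_N}(f)+O(1),\qquad \sum_{i,l=1}^N|\operatorname{Cov}(M_{ii},M_{ll})|=O(1). \tag{2.5}$$

*Proof.* Both assertions involve only closed walks. A closed walk $w$ on a tree crosses each edge equally often in the two directions, so $u_w$ is then a product of even powers of the $|u_{ij}|$.

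We begin with the covariances. The difference $Eu_wu_{w'}-Eu_w\,Eu_{w'}$ vanishes unless $w$ and $w'$ share an edge, in which case $G(w,w')$ is connected. By (2.3) and (2.4), the absolute values of these differences sum to $O(1)$ over the pairs whose graph is not a tree. If the graph is a tree, a shared edge contributes a factor of at most $\kappa N^{-2}$ to $Eu_wu_{w'}$ and at most $N^{-2}$ to $Eu_w\,Eu_{w'}$. The difference is then $O(N^{-e(w,w')-1})$, so these pairs also contribute $O(1)$ by (2.3).

For the mean, the same bounds dispose of the walks whose graph is not a tree, and of the walks on a tree that cross some edge four or more times. There remain the walks that cross every edge of a tree exactly twice. Such a walk of length $2k\ge2$ has $\ell+1$ rows and $k-\ell$ columns, for some $0\le\ell<k$. The number $n_{k\ell}$ of their shapes and the Marčenko–Pastur moments are given by the classical formulas [4, Section 3.1]

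$$n_{k\ell}=\frac1{\ell+1}\binom k\ell\binom{k-1}\ell,\qquad \int x^k\,dF^c(x)=\sum_{\ell=0}^{k-1}n_{k\ell}\,c^\ell. \tag{2.6}$$

Each shape has $N^{\ell+1}K^{k-\ell}(1+O(N^{-1}))$ labelings, and each of these has $Eu_w=N^{-k}(1+O(N^{-1}))$. Therefore

$$E\operatorname{Tr}(\mathbf U\mathbf U^*)^k=N\sum_{\ell=0}^{k-1}n_{k\ell}\,c_N^{\ell-k}+O(1)=N\int(x/c_N)^k\,dF^{c_N}(x)+O(1).$$

Multiplying by $f_k$ and summing, with the trivial term $k=0$ included, completes the proof. $\square$

*Cumulants.* The joint cumulant of $Y_1,\dots,Y_r$ is

$$C(Y_1,\dots,Y_r)=\sum_\pi\mu_\pi E_\pi(Y_1,\dots,Y_r),\qquad \mu_\pi=(-1)^{|\pi|-1}(|\pi|-1)!.$$

It is multilinear, and it vanishes if its arguments split into two nonempty families that are independent of each other. Write $C_r(Y)=C(Y,\dots,Y)$, so that $C_1$ is the mean and $C_2$ the variance.

**LEMMA 2.2.** *For $r\ge3$, $C_r(\hat Q)\to0$. For $r=1,2$, $C_r(\hat Q)-C_r(Q)\to0$.*

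*Proof.* For a walk $w$ from $i$ to $l$, put $\eta_w=\bar\xi_i\xi_l$, and define $\hat\eta_w$ likewise from $\hat{\boldsymbol\xi}$. Then $\hat Q=\sum_wf_w\hat\eta_wu_w$. The term indexed by $w$ depends only on the variables attached to the vertices and edges of $w$. Disconnected tuples therefore have zero joint cumulant, and

$$C_r(\hat Q)=\sum_\pi\mu_\pi\sum_{G(\mathbf w)\text{ connected}}f_{w_1}\cdots f_{w_r}\,E_\pi(u_{w_1},\dots,u_{w_r})\,E_\pi(\hat\eta_{w_1},\dots,\hat\eta_{w_r}). \tag{2.7}$$

For $r\le2$ the same formula holds without hats, because $\kappa<\infty$. By (2.3) and (2.4), *the coefficients of the factors $E_\pi(\hat\eta_{w_1},\dots,\hat\eta_{w_r})$ in (2.7) have absolute values summing to $O(N)$.*

Let $\delta_N=E\min(|\xi_1|^4,|\xi_1|^6)$. Dominated convergence gives

$$N\delta_N=E\big[|v_{11}|^4\min(1,N^{-1/2}|v_{11}|^2)\big]\to0 .$$

If $r\ge3$, Hölder's inequality and $|\hat\xi_1|\le1$ yield

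$$|E_\pi(\hat\eta_{w_1},\dots,\hat\eta_{w_r})|\le\prod_{J\in\pi}\big(E|\hat\xi_1|^{2r}\big)^{|J|/r}=E|\hat\xi_1|^{2r}\le\delta_N .$$

Hence $C_r(\hat Q)=O(N\delta_N)\to0$.

If $r\le2$, then $E_\pi(\eta_{w_1},\dots,\eta_{w_r})$ is a product of at most four moments $E\xi_1^\alpha\bar\xi_1^\gamma$ with $1\le\alpha+\gamma\le4$. For $N\ge\kappa$, these moments and their truncated versions have modulus at most one. Truncation changes each of them by at most $E|\xi_1|^4I(|\xi_1|>1)\le\delta_N$, so it changes the product by at most $4\delta_N$. Hence $C_r(\hat Q)-C_r(Q)=O(N\delta_N)\to0$. $\square$

*Mean and variance.* Since $E(Q\mid\mathbf M)=N^{-1/2}\operatorname{Tr}\mathbf M$, Lemma 2.1 gives

$$EQ=\sqrt N\,\nu_{c_N}(f)+o(1).$$

Next,

$$\sqrt N\,Q=\operatorname{Tr}\mathbf M+\sum_iM_{ii}(|v_{i1}|^2-1)+\sum_{i<l}2\operatorname{Re}(M_{il}\bar v_{i1}v_{l1}).$$

Given $\mathbf M$, all the terms of the two sums are centered and pairwise uncorrelated. Their variances are $(\kappa-1)M_{ii}^2$ and $2\theta|M_{il}|^2$, respectively. This is the only place where the real and complex cases differ. Consequently

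$$\operatorname{Var}Q=\frac1N\operatorname{Var}\operatorname{Tr}\mathbf M+\frac{\kappa-1-\theta}N\sum_iEM_{ii}^2+\frac\theta NE\operatorname{Tr}\mathbf M^2 .$$

The first term tends to zero by (2.5). The rows of $\mathbf U$ are exchangeable, so $EM_{ii}=N^{-1}E\operatorname{Tr}\mathbf M$. Using (2.5) again,

$$\frac1N\sum_iEM_{ii}^2=\Big(\frac1NE\operatorname{Tr}\mathbf M\Big)^2+\frac1N\sum_i\operatorname{Var}M_{ii}\to\nu_c(f)^2 .$$

Finally, Lemma 2.1 applied to $f^2$ gives $N^{-1}E\operatorname{Tr}\mathbf M^2\to\nu_c(f^2)$. Thus $\operatorname{Var}Q\to\tau^2(f)$.

By Lemma 2.2, every cumulant of $\hat Q-\sqrt N\nu_{c_N}(f)$ converges to the corresponding cumulant of $N(0,\tau^2(f))$. So does every moment, and the method of moments gives convergence in distribution. In view of (2.1), Theorem 1.2 follows. $\square$

## 3. Proof of Theorem 1.1.

What remains is the delta method, as in [13, Section 3]. Let

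$$\mathbf z_N=(\mathbf s_1^*\mathbf R_1^k\mathbf s_1)_{k=0}^{2m-1},\qquad \mathbf a_N=(\nu_{c_N}(t^k))_{k=0}^{2m-1},\qquad \mathbf a=(a_k)_{k=0}^{2m-1}.$$

For real $\lambda_k$, (1.3) shows that $\operatorname{Var}(\sum_k\lambda_k\zeta_k)=\tau^2(\sum_k\lambda_kt^k)$. Theorem 1.2 and the Cramér–Wold device therefore give

$$\sqrt N(\mathbf z_N-\mathbf a_N)\xrightarrow{D}(\zeta_0,\dots,\zeta_{2m-1}). \tag{3.1}$$

Also $\mathbf a_N\to\mathbf a$, by (2.6).

For $\mathbf z=(z_0,\dots,z_{2m-1})\in\mathbb R^{2m}$, define

$$\mathbf b(\mathbf z)=(z_0,\dots,z_{m-1})^T,\qquad \mathbf B(\mathbf z)=(z_{i+j-1})_{i,j=1}^m,\qquad \Phi(\mathbf z)=\mathbf b(\mathbf z)^T\mathbf B(\mathbf z)^{-1}\mathbf b(\mathbf z).$$

Then $\beta_{1m}=\Phi(\mathbf z_N)$ by (1.1), and $\mathbf b_N^T\mathbf B_N^{-1}\mathbf b_N=\Phi(\mathbf a_N)$.

The matrix $\mathbf B=\mathbf B(\mathbf a)$ is positive definite. Indeed, if $\mathbf d\in\mathbb R^m$ is nonzero and $q(t)=\sum_id_it^{i-1}$, then $\mathbf d^T\mathbf B\mathbf d=\nu_c(tq(t)^2)>0$, because $F^c$ is supported in $[0,\infty)$ and has a positive density on an interval.

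Hence, on some ball around $\mathbf a$, the matrix $\mathbf B(\mathbf z)$ is invertible and $\Phi$ is continuously differentiable. With probability tending to one, this ball contains both $\mathbf a_N$ and $\mathbf z_N$. The mean value theorem and (3.1) give

$$\sqrt N\big(\Phi(\mathbf z_N)-\Phi(\mathbf a_N)\big)=\Phi'(\mathbf a)\big[\sqrt N(\mathbf z_N-\mathbf a_N)\big]+o_p(1),$$

where

$$\Phi'(\mathbf a)[\mathbf h]=2\,\mathbf b(\mathbf h)^T\mathbf B^{-1}\mathbf b-\mathbf b^T\mathbf B^{-1}\mathbf B(\mathbf h)\mathbf B^{-1}\mathbf b .$$

At $\mathbf h=(\zeta_0,\dots,\zeta_{2m-1})$ we have $\mathbf b(\mathbf h)=\boldsymbol\zeta$ and $\mathbf B(\mathbf h)=\mathbf D$, so this expression equals $y$. This proves (1.4). $\square$
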